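\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lh}{\underline{h}_a}
\newcommand{\uh}{\overline{h}_a}
\newcommand{\lt}{\underline{t}_a}
\newcommand{\ut}{\overline{t}_a}

\title{Slow Entropy along Prescribed Rigidity Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Adams showed that for every subexponential rate some rigid weak mixing transformation has infinite lower slow entropy, and asked which rigidity sequences can occur. We answer this question with a necessary and sufficient spectral condition, valid for every sequence and every rate. The largest slow entropy compatible with a sequence is attained by a weak mixing transformation on all nontrivial partitions at once. For upper slow entropy, this behavior is generic among transformations rigid along the sequence. The condition becomes an explicit inequality for divisibility sequences, sequences with ratios tending to infinity, and denominators of continued fractions. For example, infinite lower slow entropy with respect to $a_n(t)$ is compatible with rigidity along $2^k$ exactly when $\log a_n(t)=n^{o(1)}$ for all $t$. We also find the optimal upper bound on the counting function of the sequence.
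\end{abstract}

\maketitle

\section{Introduction}
Katok and Thouvenot \cite{KT} defined slow entropy in order to tell apart systems of zero Kolmogorov--Sinai entropy. It compares the number of Hamming balls needed to cover most names of length $n$ with a chosen rate $a_n(t)$; see the survey \cite{KKW}. Adams \cite{Adams} proved that, for each subexponential rate, the generic transformation has infinite upper slow entropy, and some rigid weak mixing transformation has infinite lower slow entropy. Rigid examples were found independently by Banerjee, Kunde and Wei \cite{BKW}, who also realized every value of the lower, and of the upper, polynomial slow entropy. Later, Veprev \cite{Veprev} proved the generic statement for amenable groups, and Lott \cite{Lott} characterized rigidity in terms of slow entropy.

In \cite{Adams,BKW} the rigidity times are chosen after the rate, in the course of the construction. The paper \cite{Adams} ends with the following problem, which we paraphrase.

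\medskip
\noindent Question. Given a subexponential rate, along which sequences can a transformation with positive, or infinite, lower slow entropy be rigid?
\medskip

We answer this for all sequences and all rates. A \emph{rate} is a family $a_n(t)>0$ which is nondecreasing in $t>0$ and tends to infinity with $n$. No regularity in $n$ is assumed. Let $\M$ be the group of invertible measure preserving transformations of a nonatomic standard probability space $(X,\mathcal B,\mu)$. For a sequence $A=\{n_1<n_2<\cdots\}$ of positive integers, let
\[
\M_A=\{T\in\M : \mu(T^{n_k}C\,\triangle\, C)\to0 \text{ for all } C\in\mathcal B\}.
\]
A probability measure $\sigma$ on $\T=\R/\Z$ is \emph{$A$-rigid} if $\hat\sigma(n_k)\to1$. Given $b_n\to\infty$ and an infinite set $\NN\subseteq\N$, we call $\sigma$ \emph{$b_n$-diffuse along $\NN$} if
\[
b_n\,\sigma\big(B(x,1/n)\big)\longrightarrow0\quad\text{in $\sigma$-measure, as $n\to\infty$ in $\NN$.}
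\]
Here $B(x,r)$ is the open ball. When $\NN=\N$ we just say \emph{$b_n$-diffuse}. With $\sup\emptyset=0$, put
\[
\lt(A)=\sup\{t>0:\text{some $A$-rigid measure is $\log a_n(t)$-diffuse}\}.
\]
Define $\ut(A)$ in the same way, asking only for diffuseness along some infinite set. We write $\lh$ and $\uh$ for lower and upper slow entropy. Our main result is a variational principle.

\begin{thm}\label{main}
Let $A$ be any sequence and $a_n(t)$ any rate. Every $T\in\M_A$ satisfies $\lh(T)\le\lt(A)$ and $\uh(T)\le\ut(A)$. If $\ut(A)>0$, there is a weak mixing $T\in\M_A$ such that
\[
\lh(T,P)=\lt(A)\quad\text{and}\quad\uh(T,P)=\ut(A)
\]
for every nontrivial finite partition $P$.
\end{thm}

Thus $A$ occurs with positive lower slow entropy if and only if $\lt(A)>0$, and with infinite lower slow entropy if and only if $\lt(A)=\infty$. For rates of the form $e^{tb_n}$, such as $n^t$, the two cases coincide. Theorem \ref{main} is a quantitative form of the fact that $\M_A$ contains a weak mixing transformation exactly when there is a continuous $A$-rigid measure \cite{BJLR,EG}.

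The set $\M_A$ is a Polish space under weak convergence of $T$ and of the powers $T^{n_k}$, uniformly in $k$. The genericity theorem of Adams has the following counterpart in it.

\begin{thm}\label{generic}
Suppose $\ut(A)>0$. For all $T$ in a dense $G_\delta$ subset of $\M_A$, the transformation $T$ is weak mixing and $\uh(T,P)=\ut(A)$ for every nontrivial finite partition $P$.
\end{thm}

For a general sequence our criterion is spectral and not arithmetic. Every continuous measure is $b_n$-diffuse for some $b_n\to\infty$, so an arithmetic criterion would include an arithmetic description of all rigidity sequences. We do obtain one for the standard families of rigidity sequences from \cite{BJLR,EG}. For $0<\delta<1$, let
\[
\Phi_\delta(n)=\prod_{k\ge1,\ n_k\le n}\Big(1-\delta+\delta\,\frac{\min\{n,n_{k+1}\}}{n_k}\Big).
\]

\begin{thm}\label{explicit}
For every sequence $A$ and every rate,
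\[
\lt(A)\le\sup\{t>0:\log a_n(t)=O(\Phi_\delta(n))\text{ for every }\delta\in(0,1)\}.
\]
Equality holds in each of the following cases:
\begin{enumerate}
\item[(I)] for every $C$, all but finitely many of the ratios $n_{k+1}/n_k$ are integers or exceed $C$;
\item[(II)] $n_k$ is the denominator of the $k$th convergent of an irrational number.
\end{enumerate}
\end{thm}

Write $A(n)=\#\{k\ge1:n_k\le n\}$. When $n_{k+1}/n_k\to\infty$, Theorems \ref{main} and \ref{explicit} show that infinite lower slow entropy is possible exactly when
\begin{equation}\label{sparse}
\frac{1}{A(n)}\,\log\frac{n}{\log a_n(t)}\longrightarrow\infty\qquad\text{for every }t>0 .
\end{equation}
For a subexponential rate, every sufficiently sparse sequence satisfies \eqref{sparse}. This recovers the existence theorem of Adams, with the exact sparseness required, and with the conclusion holding for every nontrivial partition.

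Our last theorem determines how dense the sequence can be.

\begin{thm}\label{count}
Let $a_n(t)=e^{tb_n}$, where $0<b_n\to\infty$ and $b_n=o(n)$. If $\lt(A)>0$, then $A(n)=o(n/b_n)$. Conversely, if $0\le\kappa_n=o(n/b_n)$, there is a sequence $A$ with $\lt(A)=\infty$ and $A(n)\ge\kappa_n$ for infinitely many $n$.
\end{thm}

For polynomial slow entropy the optimal bound is therefore $o(n/\log n)$. With no condition on slow entropy, the optimal bound for weak mixing transformations is $o(n)$ \cite{BJLR}.

Section \ref{sec-spec} compares Hamming covers with spectral measures. Theorem \ref{main} is proved in Section \ref{sec-max}, Theorem \ref{generic} in Section \ref{sec-gen}, and the other two theorems in the final section.

\section{Preliminaries}
We fix notation and collect the facts about measures on the circle that are needed later.

\subsection{Definitions}
Let $P=\{p_1,\dots,p_r\}$ be a finite measurable partition. It is \emph{nontrivial} if some atom has measure in $(0,1)$. The name $\vec P_n(x)\in\{1,\dots,r\}^n$ records the atoms containing $x,Tx,\dots,T^{n-1}x$. Let $d$ be the normalized Hamming distance. For $0<\eps<1$, let $S_P(T,n,\eps)$ be the least number of words $w$ for which the sets $\{x:d(\vec P_n(x),w)<\eps\}$ cover measure at least $1-\eps$. Merging atoms of $P$ does not increase this number. Put
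\[
\lh(T,P)=\sup\Big\{t>0:\liminf_{n\to\infty}\frac{S_P(T,n,\eps)}{a_n(t)}>0\text{ for some }\eps\Big\}
\]
and $\lh(T)=\sup_P\lh(T,P)$. Using $\limsup$ gives $\uh$. In \cite{KT,Adams} the radius and the uncovered measure are separate parameters; by monotonicity the resulting values are the same.

For $x\in\T$, let $\|x\|$ be the distance to $0$. An \emph{$n$-arc} is a set $I_x=[x,x+1/n)\subseteq\T$. For a finite positive measure $\sigma$ on $\T$, we write $|\sigma|$ for its mass, $\check\sigma$ for its reflection, and $\hat\sigma(m)=\int e^{2\pi imx}d\sigma$. For $\beta>0$ define
\[
Q_n(\sigma)=\sup_x\sigma(I_x),\qquad F_n(\sigma,\beta)=n\int_\T\min\{\sigma(I_x),\beta\}\,dx .
\]

A probability measure $\sigma$ is $A$-rigid if and only if $\int\|n_kx\|\,d\sigma\to0$. Set $n_0=1$ and
\[
R_A(\sigma)=\sup_{k\ge0}\int\|n_kx\|\,d\sigma(x).
\]
Suppose the $\tau_j$ are $A$-rigid and $\sum R_A(\tau_j)<\infty$. Then a series of independent random points with laws $\tau_j$ converges almost surely. By the triangle inequality its law, the infinite convolution $\tau$, is $A$-rigid and $R_A(\tau)\le\sum R_A(\tau_j)$.

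Finally, $\sigma_P$ denotes the sum of the spectral measures of the functions $1_{p_i}$. It is a probability measure with $\hat\sigma_P(m)=\sum_i\mu(p_i\cap T^{-m}p_i)$, so it is $A$-rigid when $T\in\M_A$.

\subsection{Supporting lemmas}

\begin{lem}\label{F}
The functional $F_n$ has the following properties.
\begin{enumerate}
\item[(a)] $F_n(\sigma,\beta)$ is at most $|\sigma|$, is nondecreasing in $\sigma$ and $\beta$, and is subadditive in $\sigma$. It is additive over measures no two of which charge the same $n$-arc. If $\rho$ is a probability measure, then $F_n(\sigma*\rho,\beta)\ge F_n(\sigma,\beta)$.
\item[(b)] If random points $Z,Z'$ have laws $\sigma,\sigma'$, then $|F_n(\sigma,\beta)-F_n(\sigma',\beta)|\le2n\,\E\|Z-Z'\|$.
\item[(c)] If $\omega\le\sigma$ and $Q_n(\omega)\le\beta$, then $F_n(\sigma,\beta)\ge|\omega|$. Conversely, there is $\omega\le\sigma$ with $Q_n(\omega)\le2\beta$ and $|\omega|\ge F_n(\sigma,\beta)$.
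\item[(d)] Some union of at most $|\sigma|/\beta$ many $n$-arcs has a complement of $\sigma$-measure at most $F_n(\sigma,\beta)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $n\int\sigma(I_x)dx=|\sigma|$, and $u\mapsto\min\{u,\beta\}$ is nondecreasing, subadditive and concave. This gives (a), using Jensen's inequality for the last claim, and also the first half of (c). For (b), the set of $x$ such that $I_x$ contains exactly one of $Z,Z'$ has length at most $2\|Z-Z'\|$.

Next, $F_n(\sigma,\beta)$ is the average of $\sum_{I\in\mathcal D}\min\{\sigma(I),\beta\}$ over all partitions $\mathcal D$ of $\T$ into $n$-arcs. For the second half of (c), choose $\mathcal D$ with at least the average sum, and multiply $\sigma$ by $\beta/\sigma(I)$ on each $I\in\mathcal D$ with $\sigma(I)>\beta$. For (d), choose $\mathcal D$ with at most the average sum, and take the arcs with $\sigma(I)>\beta$.
\end{proof}

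\begin{lem}\label{diffuse}
For a probability measure $\sigma$ the following are equivalent, all limits being taken along $\NN$:
\begin{enumerate}
\item[(i)] $\sigma$ is $b_n$-diffuse along $\NN$;
\item[(ii)] there are measures $\omega_n\le\sigma$ with $|\omega_n|\to1$ and $b_nQ_n(\omega_n)\to0$;
\item[(iii)] $F_n(\sigma,c/b_n)\to1$ for every $c>0$.
\end{enumerate}
If $\sigma$ is symmetric, the $\omega_n$ can be taken symmetric. These properties are preserved by convolution with any probability measure.
\end{lem}
\begin{proof}
Under (i), there are $\beta_n=o(1/b_n)$ such that the set $\{x:\sigma(B(x,1/n))\le\beta_n\}$ has measure tending to $1$. Let $\omega_n$ be the restriction of $\sigma$ to this set. An $n$-arc containing $x$ lies in $B(x,1/n)$, so $Q_n(\omega_n)\le\beta_n$. This proves (ii) and the claim about symmetry. Lemma \ref{F}(c) shows that (ii) implies (iii).

Assume (iii) and fix $c>0$. By Lemma \ref{F}(c) there are $\omega_n\le\sigma$ with $Q_n(\omega_n)\le2c/b_n$ and $|\sigma-\omega_n|\to0$. Let $H=\{x:\sigma(B(x,1/n))>8c/b_n\}$. For $x\in H$,
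\[
\sigma(B(x,1/n))\le2(\sigma-\omega_n)(B(x,1/n)).
\]
Partition $\T$ into $n$-arcs and pick a point of $H$ in each arc that meets $H$. The balls around these points cover $H$ with multiplicity at most $3$. Hence $\sigma(H)\le6|\sigma-\omega_n|\to0$, which gives (i). The last claim follows from (iii) and Lemma \ref{F}(a).
\end{proof}

The next lemma is a form of the large sieve, with Gallagher's proof \cite{Gallagher}.

\begin{lem}\label{sieve}
If $q$ is a trigonometric polynomial of degree at most $2n$ and $\omega$ is a finite measure, then
\[
\int|q|^2d\omega\le27\,n\,Q_n(\omega)\int|q|^2dx .
\]
\end{lem}
\begin{proof}
On an $n$-arc $I$ we have $\sup_I|q|^2\le n\int_I|q|^2+2\int_I|qq'|$. Sum over a partition into $n$-arcs, and use $\|q'\|_2\le4\pi n\|q\|_2$ and $1+8\pi<27$.
\end{proof}

We also need Kesten's inequality \cite{Kesten}. Let $\xi_1,\dots,\xi_L$ be i.i.d.\ real random variables, let $\ell>0$, and write $Q(\xi)=\sup_x\mathbb P(x\le\xi\le x+\ell)$. Then
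\[
Q(\xi_1+\dots+\xi_L)\le\frac{C\,Q(\xi_1)}{\sqrt{L\,(1-Q(\xi_1))}}
\]
with an absolute constant $C$.

\begin{lem}\label{kesten}
There is an absolute constant $C_0$ with the following property. If a probability measure $\rho$ is carried by an arc of length at most $1/(2L)$, $n\ge3$, and $Q_n(\rho)\le1/4$, then $Q_n(\rho^{*L})\le C_0L^{-1/2}Q_n(\rho)$.
\end{lem}
\begin{proof}
Lift $\rho$ to an interval of $\R$ and take $\ell=1/n$, so that $Q(\xi_1)\le2Q_n(\rho)\le1/2$. The sum lies in an interval of length $1/2$, which meets at most one lift of any $n$-arc. Now apply Kesten's inequality.
\end{proof}

\subsection{Gaussian systems}\label{gauss}
A finite symmetric measure $\sigma$ determines a centered stationary real Gaussian process $(y_i)_{i\in\Z}$ with $\E y_iy_j=\hat\sigma(i-j)$. Adding independent processes adds their measures. For a probability measure $\sigma$, the \emph{Gaussian system} $(Y,\nu,G)$ is the shift $G$ on $Y=\R^\Z$ with the law $\nu$ of this process. It is weak mixing if $\sigma$ is continuous \cite[Chapter 14]{CFS}, and every diffuse measure is continuous. If $\sigma$ is $A$-rigid, then $\E|y_{i+n_k}-y_i|^2\to0$. Bounded Lipschitz functions of finitely many coordinates are dense in $L^2(\nu)$, so $G$ is then rigid along $A$.

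If $f$ is a $\lambda$-Lipschitz function of a standard Gaussian vector, then
\begin{equation}\label{conc}
\operatorname{Var}f\le\lambda^2,\qquad \mathbb P(f\le\E f-s)\le e^{-s^2/(2\lambda^2)}\quad(s>0);
\end{equation}
see \cite[Theorems 3.20 and 5.6]{BLM}.

\section{Slow entropy and spectral measures}\label{sec-spec}
We show that $\log S_P$ is at most a constant times the number of $n$-arcs that carry most of $\sigma_P$, and we prove a corresponding lower bound for Gaussian systems. The first estimate quantifies the classical fact that singular spectrum forces zero entropy. Both are in the spirit of Kolmogorov's formula for the $\eps$-entropy of a Gaussian process \cite{Kolmogorov}. Gaussian systems whose sequence entropy is positive on every nontrivial partition appear in the work of Ryzhikov \cite{Ryzhikov}.

\begin{prop}\label{upper}
Let $P$ have $r$ atoms, let $0<\eps<1$, and put $\eta=\eps^2/20$. There is $C=C(r,\eps)$ such that, for all $T$ and $n$, if $N$ many $n$-arcs cover $\sigma_P$-measure at least $1-\eta$, then
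\[
\log S_P(T,n,\eps)\le CN .
\]
In particular, $F_n(\sigma_P,\beta)\le\eta$ implies $\log S_P(T,n,\eps)\le C/\beta$.
\end{prop}
\begin{proof}
Give $\mathbb C^n$ the norm $|v|^2=\frac1n\sum|v_j|^2$. The vectors $e_\theta=(e^{2\pi ij\theta})_{0\le j<n}$ have norm $1$, and $|e_\theta-e_{\theta'}|\le2\pi n\|\theta-\theta'\|$. Choose an integer $L$ with $(2\pi/L)^2\le\eta$. Take $L$ equally spaced points in each of the $N$ arcs, and let $W$ be the span of the corresponding $e_\theta$. Then $\dim W\le LN$, and $\operatorname{dist}(e_\theta,W)^2\le\eta$ for $\theta$ in the arcs.

Put $V_i(x)=(1_{p_i}(T^jx))_{0\le j<n}$ and $V=(V_1,\dots,V_r)\in(\mathbb C^n)^r$. Then $|V(x)|=1$ and
\[
|V(x)-V(x')|^2=2\,d(\vec P_n(x),\vec P_n(x')).
\]
By the definition of spectral measure, a Hermitian form has the same mean at $V_i(x)$ under $\mu$ as at $e_\theta$ under the spectral measure of $1_{p_i}$. Applying this to $\operatorname{dist}(\cdot,W)^2$ and summing over $i$ gives
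\[
\int\operatorname{dist}(V(x),W^r)^2d\mu=\int\operatorname{dist}(e_\theta,W)^2d\sigma_P\le2\eta .
\]
Let $s^2=\eps/10$. By Markov's inequality, the set $X_0$ where $\operatorname{dist}(V(x),W^r)\le s$ has measure at least $1-\eps$.

The unit ball of $W^r$ is covered by at most $(1+2/s)^{2rLN}$ balls of radius $s$. Suppose $x,x'\in X_0$ and the projections of $V(x),V(x')$ to $W^r$ lie in the same ball. Then $|V(x)-V(x')|\le4s$, so the two names are at distance at most $8s^2<\eps$. Choosing one name for each ball that is used proves the first claim. The second follows from Lemma \ref{F}(d).
\end{proof}

In the lower bound we allow names to be read on a subset of the times. This will be used in Section \ref{sec-gen}.

\begin{prop}\label{lower}
Let $\sigma$ be symmetric and $b_n$-diffuse along $\NN$, with Gaussian system $(Y,\nu,G)$. Let $E\subseteq Y$ satisfy $v=\nu(E)(1-\nu(E))>0$, and let $\kappa>0$. The following holds for all large $n\in\NN$. If $D\subseteq\{0,\dots,n-1\}$ has at least $\kappa n$ elements and $\mathcal W\subseteq\{0,1\}^D$ has at most $e^{b_n}$ elements, then
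\[
\nu\big\{y: d\big((1_E(G^iy))_{i\in D},w\big)\le v/25\text{ for some }w\in\mathcal W\big\}<1/2 .
\]
In particular, $S_{\{E,E^c\}}(G,n,v/25)>e^{b_n}$ for all large $n\in\NN$.
\end{prop}
\begin{proof}
Put $\gamma=\sqrt v/20$. Choose an $L$-Lipschitz real function $g$ of the coordinates $y_{-m},\dots,y_m$ with $\|g-1_E\|_2\le\gamma$. Take symmetric $\omega_n\le\sigma$ as in Lemma \ref{diffuse}(ii). Write $y=y'+y''$, where $y'$ and $y''$ are independent Gaussian processes with measures $\omega_n$ and $\sigma-\omega_n$. For large $n\in\NN$ and all $i$,
\[
\|1_E(G^iy)-g(G^iy')\|_2\le\gamma+L\sqrt{(2m+1)\,|\sigma-\omega_n|}\le2\gamma .
\]
Give $\R^D$ the normalized Euclidean norm, and let $U=(1_E(G^iy))_{i\in D}$ and $U'=(g(G^iy'))_{i\in D}$. Then $\E|U-U'|^2\le4\gamma^2$. Every word $w$ satisfies $\E|U-w|^2\ge v=400\gamma^2$. Hence $f_w=|U'-w|$ has $\|f_w\|_2\ge18\gamma$.

As a function of $(y'_i)_{-m\le i<n+m}$ with the usual Euclidean norm, $f_w$ has Lipschitz constant at most $L\sqrt{(2m+1)/(\kappa n)}$. For $n\ge m$, Lemma \ref{sieve} shows that the covariance matrix of this vector has operator norm at most $27nQ_n(\omega_n)$. So $f_w$ is a $\lambda_n$-Lipschitz function of a standard Gaussian vector, where
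\[
\lambda_n^2=27L^2(2m+1)\,Q_n(\omega_n)/\kappa=o(1/b_n).
\]
By \eqref{conc}, for large $n\in\NN$ we have $\E f_w\ge17\gamma$ and
\[
\mathbb P(f_w\le8\gamma)\le e^{-81\gamma^2/(2\lambda_n^2)}\le e^{-2b_n},
\]
uniformly in $D$ and $w$.

If $d(U,w)\le v/25$, then $|U-w|\le4\gamma$. In that case either $|U-U'|>4\gamma$, which has probability at most $1/4$, or $f_w\le8\gamma$. The measure in the statement is therefore at most $1/4+e^{-b_n}<1/2$.
\end{proof}

\section{Maximal slow entropy rigid transformations}\label{sec-max}
If $T\in\M_A$ has large slow entropy, Proposition \ref{upper} shows that a fixed fraction of $\sigma_P$, depending on $n$, gives mass $O(1/b_n)$ to each $n$-arc. Proposition \ref{lower} needs nearly all of the measure to give mass $o(1/b_n)$. We now close this gap without losing rigidity along $A$.

\subsection{Spreading stage}
A rigid measure is concentrated on well separated short arcs. This leaves room to convolve each piece with copies of itself while keeping the pieces apart.

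\begin{lem}\label{halve}
Let $\sigma$ be $A$-rigid and $0<\gamma<1$. There are an $A$-rigid measure $\sigma'$, random points $Z,Z'$ with laws $\sigma,\sigma'$, and numbers $n^*$ and $\beta^*>0$ such that:
\begin{enumerate}
\item[(a)] $\E\|n_k(Z'-Z)\|\le\gamma$ for all $k\ge0$;
\item[(b)] $F_n(\sigma',\beta)\ge F_n(\sigma,\beta)-\gamma$ for all $n$ and $\beta$;
\item[(c)] $F_n(\sigma',\beta/2)\ge F_n(\sigma,\beta)-3\gamma$ for all $n>n^*$ and $\beta\le\beta^*$.
\end{enumerate}
\end{lem}
\begin{proof}
Choose $L$ with $\gamma\sqrt L\ge4C_0$. Choose $m\ge L$ so that $m$ independent trials of success probability $\gamma$ produce at least $L$ successes with probability at least $1-\gamma$. Put $s=\gamma/(100m)$. Choose $K$ with $\int\|n_kx\|d\sigma\le s\gamma/2$ for all $k\ge K$, and let $M=n_K$ and $n^*=4M$.

For $0\le i<M$, let $\sigma_i$ be the restriction of $\sigma$ to $J_i=\{x:\|x-i/M\|\le s/M\}$. The union of the $J_i$ is $\{x:\|Mx\|\le s\}$, so $\sum|\sigma_i|\ge1-\gamma/2$. Discard the indices with $\sigma_i=0$, and put $\rho_i=\sigma_i/|\sigma_i|$. Let $Z$ have law $\sigma$. When $Z\in J_i$, set
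\[
Z'=Z+\sum_{l=1}^m(U_l-V_l),
\]
where, given $Z$, the points $U_l,V_l$ are independent with law $\rho_i$. Otherwise set $Z'=Z$. The law $\sigma'$ of $Z'$ dominates $\sum_i\sigma_i'$, where $\sigma_i'=\sigma_i*\rho_i^{*m}*\check\rho_i^{*m}$.

We always have $\|Z'-Z\|\le2ms/M=\gamma/(50M)$. This gives (a) for $k\le K$ and, by Lemma \ref{F}(b), gives (b) for $n\le n^*$. Also
\[
\E\|n_k(Z'-Z)\|\le2m\int\|n_kx\|\,d\sigma .
\]
This gives (a) for $k>K$ and shows that $\sigma'$ is $A$-rigid.

Now let $n>n^*$. The measure $\sigma'_i$ lives within $3/(100M)$ of $i/M$, so no two of these measures charge the same $n$-arc. By Lemma \ref{F}(a), for every $\beta$,
\begin{equation}\label{split}
F_n(\sigma',\beta)\ge\sum_iF_n(\sigma'_i,\beta)\ge\sum_iF_n(\sigma_i,\beta)\ge F_n(\sigma,\beta)-\gamma/2 .
\end{equation}
This completes (b).

For (c), let $\beta\le\beta^*=\frac\gamma8\min_i|\sigma_i|$. Call $i$ \emph{good} if $F_n(\sigma_i,\beta)\ge\gamma|\sigma_i|$. By the last inequality in \eqref{split},
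\begin{equation}\label{good}
\sum_{i\text{ good}}|\sigma_i|\ge F_n(\sigma,\beta)-3\gamma/2 .
\end{equation}
Fix a good $i$. By Lemma \ref{F}(c) we can write $\rho_i=\gamma\rho+(1-\gamma)\rho'$, where $\rho,\rho'$ are probability measures and
\[
Q_n(\rho)\le\frac{2\beta}{\gamma|\sigma_i|}\le\frac14 .
\]
Expand $\rho_i^{*m}$ binomially and keep the terms with at least $L$ factors $\rho$. By the choice of $m$, there is a probability measure $\rho''$ such that
\[
\sigma'_i\ge\omega:=(1-\gamma)|\sigma_i|\,\rho^{*L}*\rho'' .
\]
The measure $\rho$ is carried by $J_i$, whose length is less than $1/(2L)$. Lemma \ref{kesten} gives $Q_n(\omega)\le2C_0\beta/(\gamma\sqrt L)\le\beta/2$. Hence $F_n(\sigma'_i,\beta/2)\ge(1-\gamma)|\sigma_i|$. Sum over the good $i$. The first inequality of \eqref{split}, applied with $\beta/2$, together with \eqref{good} gives (c).
\end{proof}

\subsection{Diffuse rigid measures}
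The next proposition also makes $R_A$ small. For measures that are only required to be continuous, that is a result of Badea, Grivaux and Matheron \cite{BGM}.

\begin{prop}\label{amplify}
Let $b_n\to\infty$. Suppose $\sigma$ is $A$-rigid and
\[
\liminf_{n\in\NN}F_n(\sigma,C/b_n)>0
\]
for some $C>0$. Then for every $\gamma>0$ there is an $A$-rigid measure $\tau$ which is $b_n$-diffuse along $\NN$ and has $R_A(\tau)\le\gamma$.
\end{prop}
\begin{proof}
First we remove the constant $C$. Call the lower limit $2\eta$. Apply Lemma \ref{halve} repeatedly, starting from $\sigma$, with parameters $\gamma_j$ such that $3\sum\gamma_j\le\eta$. Realize the successive couplings as a Markov chain $Z_0,Z_1,\dots$. By part (a) of that lemma, $Z_j$ converges almost surely to a point $Z$, and $\sup_{k\ge0}\E\|n_k(Z-Z_j)\|\to0$. So the law $\sigma_\infty$ of $Z$ is $A$-rigid. Use part (c) for the first $j$ steps and part (b) for the later ones, and pass to the limit with Lemma \ref{F}(b). This shows that, for each $j$ and all sufficiently large $n$,
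\[
F_n(\sigma_\infty,2^{-j}C/b_n)\ge F_n(\sigma,C/b_n)-\eta .
\]
By Lemma \ref{F}(c) and a diagonal choice, there are measures $\omega_n\le\sigma_\infty$, for large $n\in\NN$, with
\begin{equation}\label{partial}
|\omega_n|\ge\eta/2\qquad\text{and}\qquad b_nQ_n(\omega_n)\to0 .
\end{equation}

Next we raise the mass to $1$. For $M\in\N$, partition $\T$ into $M$-arcs $I$, omit those of $\sigma_\infty$-measure zero, and let $\rho_I$ be the normalized restriction of $\sigma_\infty$ to $I$. Put
\[
\tau_M=\sum_I(\sigma_\infty|_I)*\check\rho_I,\qquad \omega_{n,M}=\sum_I(\omega_n|_I)*\check\rho_I .
\]
Then $\omega_{n,M}\le\tau_M$, $|\omega_{n,M}|=|\omega_n|$ and $Q_n(\omega_{n,M})\le MQ_n(\omega_n)$. The measure $\tau_M$ is the law of the difference of two points which lie in a common $M$-arc and each have law $\sigma_\infty$. Hence
\[
\int\|n_kx\|\,d\tau_M\le\min\Big\{\frac{n_k}M,\ 2\int\|n_kx\|\,d\sigma_\infty\Big\}.
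\]
So $\tau_M$ is $A$-rigid, and $R_A(\tau_M)\to0$ as $M\to\infty$. Choose $M_j$ with $\sum R_A(\tau_{M_j})\le\gamma$, and let $\tau$ be the infinite convolution of the $\tau_{M_j}$.

Fix $J$. Split each of the first $J$ factors as $\omega_{n,M_j}+(\tau_{M_j}-\omega_{n,M_j})$, expand, and keep the terms containing at least one $\omega_{n,M_j}$. Their sum $\omega'_n\le\tau$ has mass at least $1-(1-\eta/2)^J$. Grouping the terms by the first such $j$ gives $Q_n(\omega'_n)\le(M_1+\dots+M_J)Q_n(\omega_n)$. By \eqref{partial} and Lemma \ref{F}(c), for every $c>0$,
\[
\liminf_{n\in\NN}F_n(\tau,c/b_n)\ge1-(1-\eta/2)^J .
\]
Let $J\to\infty$ and apply Lemma \ref{diffuse}.
\end{proof}

\subsection{Maximal slow entropy}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T\in\M_A$ and $0<t<\lh(T)$, and put $b_n=\log a_n(t)$. For some $P$ and $\eps$ we have $\log S_P(T,n,\eps)\ge b_n/2$ for all large $n$. With $C$ as in Proposition \ref{upper}, it follows that $F_n(\sigma_P,3C/b_n)>\eps^2/20$ for these $n$. Proposition \ref{amplify} gives a $b_n$-diffuse $A$-rigid measure, so $t\le\lt(A)$. If $0<t<\uh(T)$, the same argument along an infinite set of $n$ gives $t\le\ut(A)$.

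Now suppose $\ut(A)>0$. For each positive rational $t<\lt(A)$ there is an $A$-rigid measure that is $\log a_n(t)$-diffuse. For each positive rational $t<\ut(A)$ there is one that is $\log a_n(t)$-diffuse along some infinite set. List all these measures as $\tau_1,\tau_2,\dots$. By Lemma \ref{diffuse} and Proposition \ref{amplify}, we may assume $R_A(\tau_j)\le2^{-j}$. Let $\tau$ be their infinite convolution and put $\sigma=\tau*\check\tau$. This measure is symmetric and $A$-rigid, and it inherits the diffuseness of every $\tau_j$.

The Gaussian system of $\sigma$ is weak mixing and rigid along $A$. Any nontrivial partition $P$ refines a nontrivial partition $\{E,E^c\}$. So Proposition \ref{lower} gives $\lh(G,P)\ge\lt(A)$ and $\uh(G,P)\ge\ut(A)$. Take for $T$ an isomorphic copy of $G$ on $X$.
\end{proof}

Diffuseness is unchanged when $b_n$ is multiplied by a positive constant. This gives a zero--infinity law.

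\begin{cor}\label{zeroinf}
Let $a_n(t)=e^{tb_n}$ with $0<b_n\to\infty$. The following are equivalent:
\begin{enumerate}
\item some $T\in\M_A$ has positive lower slow entropy;
\item some $A$-rigid measure is $b_n$-diffuse;
\item some weak mixing $T\in\M_A$ has infinite lower slow entropy on every nontrivial finite partition.
\end{enumerate}
\end{cor}

\section{Generic class with maximal upper slow entropy}\label{sec-gen}
Fix sets $C_1,C_2,\dots$ of measure in $(0,1)$ which are dense in the measure algebra. The weak topology on $\M$ is given by the complete metric
\[
d_w(T_0,T_1)=\sum_j2^{-j}\big(\mu(T_0C_j\triangle T_1C_j)+\mu(T_0^{-1}C_j\triangle T_1^{-1}C_j)\big).
\]
On $\M_A$ we use
\[
d_A(T_0,T_1)=\sup_{k\ge0}d_w(T_0^{n_k},T_1^{n_k}).
\]
The map $T\mapsto(T^{n_k})_{k\ge0}$ identifies $\M_A$ with a closed subset of the space of sequences in $\M$ that tend to the identity, with the supremum metric. So $\M_A$ is Polish.

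For a nontrivial partition $P=\{p,p^c\}$, put $\eps_P=\mu(p)\mu(p^c)/100$ and
\[
\mathcal U(N,t,P)=\{T\in\M_A: S_P(T,n,\eps_P)>a_n(t)\text{ for some }n>N\}.
\]

\begin{prop}\label{open}
The set $\mathcal U(N,t,P)$ is open in $\M_A$.
\end{prop}
\begin{proof}
Fix $n$. The inequality $S_P(T,n,\eps_P)>a_n(t)$ says that, for each of the finitely many families of at most $a_n(t)$ words of length $n$, the measure covered is less than $1-\eps_P$. That measure is a sum, over a fixed set of words, of the measures of the corresponding atoms of $\bigvee_{i<n}T^{-i}P$. It is therefore weakly continuous in $T$.
\end{proof}

To prove density, we let a slowly moving Gaussian system switch between two independent copies of the given transformation.

\begin{prop}\label{dense}
If $0<t<\ut(A)$, then $\mathcal U(N,t,P)$ is dense in $\M_A$.
\end{prop}
\begin{proof}
Let $T_0\in\M_A$, $J\in\N$ and $\gamma>0$. Write $A^*=\{\pm n_k:k\ge0\}$. It suffices to find $T_1\in\mathcal U(N,t,P)$ with
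\begin{equation}\label{close}
\mu(T_1^{-m}C_j\triangle T_0^{-m}C_j)\le5\gamma\qquad(j\le J,\ m\in A^*).
\end{equation}

Put $b_n=\log a_n(t)$. By Proposition \ref{amplify} and symmetrization, there is a symmetric $A$-rigid $\sigma$, which is $b_n$-diffuse along some $\NN$, with $R_A(\sigma)$ as small as we wish. Let $(Y,\nu,G)$ be its Gaussian system and let $E=\{y:y_0>0\}$. Since $\nu(E\triangle G^{-m}E)=\pi^{-1}\arccos\hat\sigma(m)$, we may assume that this measure is at most $\gamma$ for all $m\in A^*$.

Let $T'=T_0\times T_0\times G$ act on $X'=X\times X\times Y$ with the product measure $\mu'$. It is rigid along $A$. Define the measure preserving map $\psi:X'\to X$ by
\[
\psi(x_1,x_2,y)=\begin{cases}x_1,&y\in E,\\ x_2,&y\notin E.\end{cases}
\]
For $m\in A^*$ we have $\psi\circ(T')^m=T_0^m\circ\psi$ off a set of measure at most $\gamma$.

Since $T_0\in\M_A$, the sets $T_0^{-m}C_j$ with $j\le J$ and $m\in A^*\cup\{0\}$ form a totally bounded family. So there is a finite partition $P'$ refining $P$ such that each set $C$ of this family is within $\gamma$ of a union of atoms of $P'$. Choose a measure space isomorphism $\phi:X'\to X$ with $\phi^{-1}q=\psi^{-1}q$ for all $q\in P'$. Then $\mu'(\phi^{-1}C\triangle\psi^{-1}C)\le2\gamma$ for each such $C$. Put $T_1=\phi T'\phi^{-1}\in\M_A$. The left side of \eqref{close} is at most
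\[
4\gamma+\mu'\big((T')^{-m}\psi^{-1}C_j\,\triangle\,\psi^{-1}T_0^{-m}C_j\big)\le5\gamma .
\]

It remains to count names. The process $(T_1,P)$ is the same as $(T',\psi^{-1}P)$. Put $\kappa=\mu(p)\mu(p^c)$. Let $n\in\NN$ be large, and take any family of at most $a_n(t)=e^{b_n}$ Hamming balls of radius $\eps_P=\kappa/100$. For a pair $(x_1,x_2)$, let
\[
D=\{0\le i<n:1_p(T_0^ix_1)\ne1_p(T_0^ix_2)\}.
\]
The mean of $|D|/n$ is $2\kappa$, so $|D|\ge\kappa n$ on a set of pairs of measure at least $\kappa$.

Fix such a pair. At a time $i\in D$, the symbol in the name of $(x_1,x_2,y)$ is either $1_E(G^iy)$ or its complement, and the choice does not depend on $y$. Restrict the centers of the balls to $D$ and complement the same positions. If $(x_1,x_2,y)$ is covered, then $(1_E(G^iy))_{i\in D}$ is within $1/100$ of one of the resulting words. By Proposition \ref{lower} with $v=1/4$, this happens for less than half of the $y$. The uncovered measure is thus at least $\kappa/2>\eps_P$. Therefore $S_P(T_1,n,\eps_P)>a_n(t)$ for all large $n\in\NN$.
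\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $P_j=\{C_j,C_j^c\}$. Intersect the sets $\mathcal U(N,t,P_j)$ over all $N,j\in\N$ and all rational $t\in(0,\ut(A))$. By Propositions \ref{open} and \ref{dense}, the intersection is a dense $G_\delta$. Let $T$ belong to it.

Given a nontrivial $P=\{p,p^c\}$, choose $j$ such that $\eps=\eps_{P_j}$ satisfies $\mu(p\triangle C_j)\le\eps^2/4$. This is possible because $\eps_{P_j}\to\eps_P>0$ as $C_j\to p$. By Markov's inequality, the $P$-name and the $P_j$-name are within $\eps/2$ of each other off a set of measure at most $\eps/2$. Thus $S_P(T,n,\eps/2)\ge S_{P_j}(T,n,\eps)$ for all $n$, and $\uh(T,P)\ge\ut(A)$. The same follows for every nontrivial finite partition. The reverse inequality is part of Theorem \ref{main}.

Suppose $T$ is not weak mixing. Then it has a bounded nonconstant eigenfunction, and there is a nontrivial partition $P$ measurable with respect to that function. The measure $\sigma_P$ is purely atomic. By Proposition \ref{upper}, $S_P(T,n,\eps)$ is bounded in $n$ for each $\eps$. This contradicts $\uh(T,P)>0$.
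\end{proof}

\section{Slow entropy and the growth of rigidity sequences}

\subsection{An upper bound for every sequence}
Burton and Juschenko \cite{BJ} showed that $A$-rigid measures have entropy dimension zero when $n_{k+1}/n_k\to1$. The following estimate applies to arbitrary ratios.

\begin{prop}\label{cover}
Let $\sigma$ be $A$-rigid and $\eta,\delta\in(0,1)$. Then $O(\Phi_\delta(n))$ many $n$-arcs cover $\sigma$-measure at least $1-\eta$. Consequently,
\[
\log S_P(T,n,\eps)=O(\Phi_\delta(n))
\]
for every $T\in\M_A$ and all $P,\eps,\delta$.
\end{prop}
\begin{proof}
We first reduce to the case $n_{k+1}\ge2n_k$. Let $n_1'=n_1$, and let $n'_{j+1}$ be the least element of $A$ that is at least $2n'_j$. If $n'_j\le n$, then
\[
\frac{\min\{n,n'_{j+1}\}}{n'_j}-1\le2\sum_k\Big(\frac{\min\{n,n_{k+1}\}}{n_k}-1\Big),
\]
where the sum is over the $k\ge1$ with $n'_j\le n_k<n'_{j+1}$ and $n_k\le n$. This holds because the differences $\min\{n,n_{k+1}\}-n_k$ telescope and each such $n_k$ is less than $2n'_j$. So the function $\Phi_{\delta/2}$ of the subsequence is at most the function $\Phi_\delta$ of $A$, and we may pass to the subsequence.

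Let $K=A(n)\ge1$. Put $m_k=n_k$ for $k\le K$, $m_{K+1}=n$, and $r_k=m_{k+1}/m_k$. Write $[u]=\lfloor u+1/2\rfloor$. For $x\in[0,1)$ define the integers
\[
z_k=[m_kx],\qquad d_k=z_{k+1}-[r_kz_k].
\]
Since $[r_kz_k]$ is a nearest integer to $r_kz_k$,
\[
|d_k|\le2|z_{k+1}-r_kz_k|\le2r_k\|m_kx\|+2\|m_{k+1}x\| .
\]
By Markov's inequality, off a set of $\sigma$-measure at most $\eta$,
\[
\sum_{k=1}^K\frac{|d_k|}{r_k}\le s_K:=1+\frac4\eta\sum_{k=1}^K\int\|n_kx\|\,d\sigma .
\]
Rigidity gives $s_K=o(K)$. The number of integer vectors $(d_k)$ satisfying this inequality is at most
\[
e^{16s_K/\delta}\prod_{k=1}^K\sum_{l\in\Z}e^{-16|l|/(\delta r_k)}\le e^{o(K)}\prod_{k=1}^K\Big(1+\frac{\delta r_k}8\Big).
\]
The ratio $(1+\delta r/8)/(1-\delta+\delta r)$ decreases in $r$. It is at most $2$ for $r\ge1$, and at most $\theta=(1+\delta/4)/(1+\delta)<1$ for $r\ge2$. The number of vectors is therefore at most $2e^{o(K)}\theta^{K-1}\Phi_\delta(n)=O(\Phi_\delta(n))$.

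There are at most $n_1+1$ values of $z_1$. Together with $(d_k)$, the value of $z_1$ determines $z_{K+1}$, which confines $x$ to one $n$-arc. This proves the first claim. The second follows from Proposition \ref{upper}.
\end{proof}

\subsection{Sequences attaining the bound}
We use Cantor measures, as is done in \cite{BJLR,EG} to prove rigidity. Here the digits are made as random as rigidity permits.

\begin{prop}\label{attain}
Let $A$ satisfy (I) or (II), and let $b_n\to\infty$ with $b_n=O(\Phi_\delta(n))$ for every $\delta\in(0,1)$. Then there is an $A$-rigid measure $\sigma$ with $b_nQ_n(\sigma)\to0$.
\end{prop}
\begin{proof}
Put $r_k=n_{k+1}/n_k$. We first choose a set $\Lambda$ of indices at which digits will be placed.

In case (I), deleting finitely many terms of $A$ only changes $\Phi_\delta$ by a bounded factor. So we may assume that $n_1\ge4$, and that $r_k\ge4$ whenever $r_k\notin\Z$. Then $r_k\ge2$ for all $k$. Let $\Lambda=\N$.

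In case (II), let $\alpha=[c_0;c_1,c_2,\dots]$ have convergents $p_k/n_k$, so that $n_{k+1}=c_{k+1}n_k+n_{k-1}$. Let $\Lambda$ consist of the $k\ge1$ with $c_{k+1}\ge2$, together with the even $k\ge2$ with $c_k=c_{k+1}=1$.

In both cases each pair $\{2i-1,2i\}$ meets $\Lambda$, and $r_k\le2$ for $k\notin\Lambda$. With $K=A(n)$, define
\[
\Psi_\delta(n)=\max\Big\{1,\frac{\delta n}{n_K}\Big\}\prod_{k<K,\ k\in\Lambda}(1+\delta r_k).
\]
Group the factors of $\Phi_{\delta/3}$ into these pairs and use $(1+\delta/3)(1+\delta r/3)\le1+\delta r$ for $r\ge1$. This gives $\Phi_{\delta/3}\le4\Psi_\delta$. Also $\Phi_{\delta/2}=o(\Phi_\delta)$, because $r_k\ge\sqrt2$ infinitely often. Hence $b_n=o(\Psi_\delta(n))$ for every $\delta$. We can therefore choose a nonincreasing sequence $\delta_k\to0$, with $0<\delta_k\le1/4$, so slowly that
\begin{equation}\label{slow}
b_n=o\big(\Psi_{\delta_{A(n)}}(n)\big).
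\end{equation}

Let $W_k$ be independent and uniform on $[0,1)$. Put $\xi_k=\lfloor(1+\delta_kr_k)W_k\rfloor$ for $k\in\Lambda$, and $\xi_k=0$ otherwise. Then
\[
0\le\xi_k<1+r_k/4,\qquad\E\xi_k\le\delta_kr_k .
\]
For $k\in\Lambda$, each value of $\xi_k$ has probability at most $1/(1+\delta_kr_k)$. We shall construct random points $Z_k,Z\in\T$ such that $\E\|n_kZ\|\to0$ and:
\begin{itemize}
\item[$(*)$] $Z_k$ determines $\xi_1,\dots,\xi_{k-1}$; distinct values of $Z_k$ are at least $1/(2n_k)$ apart; and $\|Z-Z_k\|\le4/n_k$.
\end{itemize}

\emph{Case (I).} Let $z_1=0$, $z_{k+1}=\lceil r_kz_k\rceil+\xi_k$ and $Z_k=z_k/n_k$. Put $\chi_k=0$ if $r_k\in\Z$ and $\chi_k=1$ otherwise. Since $\chi_k+\xi_k<r_k$, we have $r_kz_k\le z_{k+1}<r_k(z_k+1)$. So $z_{k+1}$ determines $z_k$ and $\xi_k$, and
\[
0\le Z_{k+1}-Z_k\le(\chi_k+\xi_k)/n_{k+1}<1/n_k .
\]
Thus the $Z_k$ increase in $[0,1/2]$ to a limit $Z$, and $(*)$ holds. Condition (I) says that $\chi_j/r_j\to0$, so
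\[
\E\|n_kZ\|\le\sum_{j\ge k}\frac{n_k}{n_j}\Big(\delta_j+\frac{\chi_j}{r_j}\Big)\longrightarrow0 .
\]

\emph{Case (II).} Let $\theta_j=n_j\alpha-p_j$ and $z_k=\sum_{1\le j<k}\xi_jn_j$. Put $Z_k=z_k\alpha$ and $Z=\sum_{j\ge1}\xi_j\theta_j$, modulo $1$. Since $r_j\le c_{j+1}+1$, we have $\xi_j\le c_{j+1}$. Equality forces $c_{j+1}=1$ and $j\in\Lambda$, and then $j-1\notin\Lambda$, so $\xi_{j-1}=0$. Hence the $\xi_j$ are the digits of the Ostrowski expansion of $z_k$. That expansion is unique, and $z_k<n_k$ \cite[Chapter II]{RS}. Now $(*)$ follows from the standard estimates
\[
|\theta_j|<\frac1{n_{j+1}},\qquad n_{j+2}\ge2n_j,\qquad\|z\alpha\|>\frac1{2n_k}\quad(0<z<n_k).
\]
Moreover $n_k\theta_j\equiv n_j\theta_k$ modulo $1$, so $\|n_k\theta_j\|\le\min\{n_k/n_{j+1},\,n_j/n_{k+1}\}$. Therefore
\[
\E\|n_kZ\|\le\sum_{j<k}\delta_j\frac{n_{j+1}}{n_{k+1}}+\sum_{j\ge k}\delta_j\frac{n_k}{n_j}\longrightarrow0 .
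\]

In both cases the law $\sigma$ of $Z$ is $A$-rigid. By $(*)$, if $Z$ lies in a given $n$-arc, there are at most $C(1+n_k/n)$ possible values of $Z_k$, with $C$ absolute. So for every $k$,
\[
Q_n(\sigma)\le C\Big(1+\frac{n_k}n\Big)\prod_{j<k,\ j\in\Lambda}(1+\delta_jr_j)^{-1}.
\]
If $\delta_Kn/n_K\le1$, take $k=K$. Otherwise $r_K>4$, so $K\in\Lambda$, and we take $k=K+1$. Either way $Q_n(\sigma)\le2C/\Psi_{\delta_K}(n)$, and \eqref{slow} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $0<t<\lt(A)$. By Theorem \ref{main}, some $T\in\M_A$, $P$ and $\eps$ satisfy $\log a_n(t)\le\log S_P(T,n,\eps)+O(1)$. By Proposition \ref{cover}, this is $O(\Phi_\delta(n))$ for every $\delta$. In cases (I) and (II), the reverse inequality follows from Proposition \ref{attain} with $b_n=\log a_n(t)$, and Lemma \ref{diffuse}.
\end{proof}

\begin{cor}\label{examples}
Let $A$ satisfy (I) or (II).
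\begin{enumerate}
\item Some weak mixing $T\in\M_A$ has infinite lower slow entropy with respect to $n^t$ on every nontrivial finite partition.
\item If $n_{k+1}/n_k$ is bounded, then $\lt(A)=\infty$ if and only if $\log a_n(t)=n^{o(1)}$ for every $t$.
\item If $n_{k+1}/n_k\to\infty$, then $\lt(A)=\infty$ if and only if \eqref{sparse} holds.
\end{enumerate}
\end{cor}
\begin{proof}
For $1\le r\le R$ we have $r^\delta\le1-\delta+\delta r\le r^{R\delta}$. So $\Phi_\delta(n)\ge(n/n_1)^\delta$ always, and $\Phi_\delta(n)\le n^{R\delta}$ if the ratios are at most $R$. If the ratios tend to infinity, then
\[
\log\Phi_\delta(n)=\log n-\big(\log(1/\delta)+o(1)\big)A(n).
\]
Now apply Theorems \ref{main} and \ref{explicit}.
\end{proof}

For instance, with respect to $\exp(n^t)$ the largest lower slow entropy is $0$ along $2^k$ or the Fibonacci numbers, and is $1$ along $k!$. With respect to $\exp(tn/\log n)$ it is $0$ along $2^{2^k}$ and is infinite along $2^{k!}$.

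\subsection{The counting function}

\begin{proof}[Proof of Theorem \ref{count}]
Suppose $\lt(A)>0$. Let $\sigma$ be $A$-rigid and $b_n$-diffuse, and take $\omega_n$ as in Lemma \ref{diffuse}(ii). Put
\[
q_n(x)=\frac1{A(n)}\sum_{k=1}^{A(n)}e^{2\pi in_kx}.
\]
Then $\int q_n\,d\sigma\to1$ and $|q_n|\le1$, so $\int|q_n|^2d\omega_n\to1$. Lemma \ref{sieve} bounds this integral by $27nQ_n(\omega_n)/A(n)$. Hence $A(n)=o(n/b_n)$.

For the converse, we first note that there are arbitrarily large $N$ such that
\begin{equation}\label{touch}
b_n\le b_N\max\{1,n/N\}\qquad\text{for all }n .
\end{equation}
Indeed, for $s>0$ let $N$ maximize $b_n-sn$. As $s\to0$ the maximum tends to infinity, so $N\to\infty$ and eventually $s\le b_N/N$. Then $b_n\le b_N+s(n-N)$ gives \eqref{touch}.

We choose integers $N_j$ satisfying \eqref{touch}, and powers of two $M_j$ and $L_j$, by induction from $M_0=L_0=1$. Write $D_j=L_0L_1\cdots L_{j-1}$. Given $N_j$, define $M_j$ and $L_j$ by
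\[
D_jb_{N_j}\le M_j<2D_jb_{N_j},\qquad N_j/2<L_jM_j\le N_j .
\]
Then $L_j>N_j/(4D_jb_{N_j})$. So we can take $N_j$ large enough that $M_j>L_{j-1}M_{j-1}$ and $L_j/j\ge\kappa_{N_j}+1$. Let
\[
A=\{lM_j: j\ge1,\ 1\le l\le L_j/j\}.
\]
Then $A(N_j)\ge\kappa_{N_j}$ for every $j$.

Let $\sigma$ be the law of $x=\sum_{i\ge1}x_i2^{-i}$, where $x_i=0$ if $M_j<2^i\le L_jM_j$ for some $j$, and the other digits are independent fair bits. Then $\|M_jx\|\le1/L_j$, so $\|lM_jx\|\le1/j$ for $l\le L_j/j$. Thus $\sigma$ is $A$-rigid.

A dyadic arc of length $1/M_j$ has mass at most $D_j/M_j\le1/b_{N_j}$. A dyadic arc of length $2^{-i}\ge1/M_{j+1}$ has mass at most $D_{j+1}2^{-i}$, and
\[
D_{j+1}=D_jL_j\le D_jN_j/M_j\le N_j/b_{N_j}.
\]
For $M_j\le n<M_{j+1}$, these two bounds and \eqref{touch} give
\[
Q_n(\sigma)\le\frac4{b_{N_j}}\min\Big\{1,\frac{N_j}n\Big\}\le\frac4{b_n}.
\]
So $F_n(\sigma,4/b_n)=1$ for all large $n$. By Proposition \ref{amplify} there is a $b_n$-diffuse $A$-rigid measure, and hence $\lt(A)=\infty$.
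\end{proof}

\end{document}
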